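\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\rfs#1{Eq.~(\ref{#1})}
\def\av#1{\langle #1\rangle}
\def\Pr{{\rm Prob}}
\def\cT{{\cal T}}
\def\cK{{\cal K}}

\begin{document}

\title{Exact Localization Exponent for the Excitations of a One Dimensional Condensate in a Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Bogoliubov excitations of a condensate on a one-dimensional lattice with a random potential. We prove that their localization length diverges at low frequency as $\ell(\omega)=\omega^{-\alpha+o(1)}$, and we determine $\alpha$ exactly from the distribution of the potential, with no effective model assumed. The answer depends on one number $g$, fixed by a linear single-particle problem: $\alpha=\min(g,2)$ in the superfluid, where $g>1$, and $\alpha=2g/(1+g)$ at the transition and in the insulator. For an exponentially distributed potential, $g$ and the mean-field phase boundary are given in closed form by Bessel functions.
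\end{abstract}

\maketitle

The fate of sound in a strongly disordered superfluid matters both for cold atoms in optical disorder and for Josephson junction chains. In one dimension phonons are localized on a length which diverges as $\omega^{-\alpha}$, with $\alpha=2$ at weak disorder \cite{Ishii,Bilas}. Gurarie, Refael and Chalker \cite{GRC} argued that $\alpha$ falls to $1$ at the superfluid-insulator transition. They took from the real-space renormalization group \cite{Altman} a chain of independent couplings distributed as $J^{g-1}$, and inferred $\alpha=g$ for $1\le g\le2$ from the spacing of its weak links. Chains with independent masses and springs are by now well understood. Their exponents are known for all $g$ \cite{Ziman,Bernard}, and the law $\alpha=2$ has been treated rigorously \cite{Li}. Less is known about the condensate itself. Its density solves a nonlinear equation, its couplings are correlated, and its excitations have two coupled components. Numerical work finds $\alpha=1$ at the mean-field transition and $\alpha<1$ in the insulator \cite{Fontanesi}. The parameter $g$ was obtained numerically in Ref.~\cite{GRC}. Vosk and Altman \cite{Vosk} traced it to long barriers, inside which the interaction is unimportant, and estimated it in a WKB approximation. To our knowledge, neither $g$ nor $\alpha$ has been derived exactly from a random potential.

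In this paper we derive both within Bogoliubov theory. Let
\be
(h\psi)_k=a_k\psi_k-\psi_{k+1}-\psi_{k-1},\quad a_k=V_k-\mu,
\ee
be the single-particle Hamiltonian measured from the chemical potential. The $V_k$ are independent and identically distributed, are bounded below, and have all moments finite. We assume that $a_k<2$ and $a_k>2$ both have positive probability. These conditions say that the lattice is not empty and that some sites are classically forbidden. Let $D_L$ be the determinant of $h$ restricted to $L$ consecutive sites if this matrix is positive definite, and let $D_L=0$ otherwise. Define $g$ as the unique positive root of
\be \label{eq:g}
\Lambda(g)=0,\qquad \Lambda(s)=\lim_{L\to\infty}\frac1L\ln\av{D_L^{\,s}},
\ee
where brackets denote the disorder average. We prove that the superfluid stiffness is nonzero if and only if $g>1$, and that
\be \label{eq:main}
\lim_{\omega\to0}\frac{\ln\ell(\omega)}{\ln(1/\omega)}=\alpha\equiv
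\begin{cases}
2g/(1+g), & g\le1,\\
g, & 1\le g\le2,\\
2, & g\ge2 .
\end{cases}
\ee
If $V_k\ge0$ is exponentially distributed with mean $W$, as is the intensity of a laser speckle, and $\mu\ge0$, then \rfs{eq:g} becomes
\be \label{eq:bessel}
\frac2W\,K_{1+g}\!\left(\frac2W\right)=e^{\mu/W},
\ee
with $K$ the modified Bessel function. Equations (\ref{eq:g})--(\ref{eq:bessel}) are our results. The function $\alpha(g)$ is the one known for independent springs \cite{Ziman,GRC,Bernard}. What is new is the exact value of $g$, and the proof that $\alpha(g)$ governs the actual Bogoliubov equations in both phases and at the transition.

We start from the Bose-Hubbard chain with unit hopping and repulsion $U$, in the limit $U\to0$ at fixed $\mu$. The condensate is $\psi_k/\sqrt U$, where $\psi$ is the bounded positive solution of the Gross-Pitaevskii equation
\be \label{eq:GP}
(h+n)\psi=0,\qquad n_k=\psi_k^2 .
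\ee
The phase and amplitude components $\phi$ and $\theta$ of an excitation satisfy
\be \label{eq:BdG}
(h+n)\psi\phi=-\omega\psi\theta,\quad (h+3n)\psi\theta=-\omega\psi\phi .
\ee
The $4\times4$ transfer matrices of \rfs{eq:BdG} have Lyapunov exponents $\pm\gamma_1,\pm\gamma_2$, with $\gamma_1\ge\gamma_2\ge0$. As usual, $\ell=1/\gamma_2$. The inverse Josephson coupling of a bond is proportional to
\be
r_k=1/(\psi_k\psi_{k+1}).
\ee
Bonds add in series, so the stiffness is proportional to $1/\av r$ \cite{Vosk,Konenberg}.

We first find the tail of $r$. We then reduce \rfs{eq:BdG} exactly to a $2\times2$ problem and control its correlations. Finally we compute $\ell$, for $g>1$ and then for $g\le1$. Throughout, $c$ and $C$ are positive constants independent of $\omega$, and $\lambda<1$ is a constant chosen close enough to $1$.

Let us first show that the condensate depends only on the nearby potential. Choose $\chi>0$ with $\Pr(a\le2-2\chi)>0$, and an odd $w$ with $2-2\cos\frac{\pi}{w+1}\le\chi$. Call $k$ a {\it well} if $a_i\le2-2\chi$ on the $w$ sites centered at $k$. An interval of length $L$ contains at least $cL$ wells, except with probability $Ce^{-cL}$. The function $f_i=\cos\frac{\pi(i-k)}{w+1}$ on those $w$ sites, extended by zero, obeys $hf\le-\chi f$. Thus $h$ is not positive definite there, and $\sqrt\chi f$ is a subsolution of \rfs{eq:GP}. The constant $\sqrt{n_*}$, with $n_*=2-\inf a$, is a supersolution. Monotone iteration from it gives a stationary positive solution with
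\be \label{eq:well}
n_k\le n_*\ \text{everywhere},\qquad n_k\ge\chi\ \text{at wells}.
\ee
The second bound holds for every positive solution, as one sees by evaluating \rfs{eq:GP} where a multiple of $f$ first touches it from below.

Let $\psi$ and $\psi'$ belong to potentials which agree on an interval. There $\varphi=\psi'/\psi-1$ satisfies
\begin{multline*}
\left[\psi_{k+1}+\psi_{k-1}+\psi_k\psi_k'(\psi_k+\psi_k')\right]\varphi_k\\
=\psi_{k+1}\varphi_{k+1}+\psi_{k-1}\varphi_{k-1}.
\end{multline*}
If $\varphi_k\neq0$, then $|\varphi|$ increases strictly in at least one direction from $k$, and gains a factor $1/\lambda$ at each well. But $|\varphi|\le C$ at wells. The same holds with $\psi$ and $\psi'$ exchanged. So if the interval contains $\nu\ge1$ whole wells on each side of $k$,
\be \label{eq:screen}
|\ln(\psi_k'/\psi_k)|\le C\lambda^\nu .
\ee
The same argument shows that the bounded positive solution is unique.

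Next we check that \rfs{eq:g} makes sense. By Fischer's determinant inequality $\av{D_L^s}$ is submultiplicative in $L$. Hence the limit exists, equals the infimum over $L$, and is convex in $s>0$. It is negative for small $s$, since $\av{D_w^s}\to\Pr(D_w>0)<1$. Fix $\varepsilon\in(0,1]$ with $\pi_1=\Pr(a\ge2+\varepsilon)>0$. A run of such sites has $D_L\ge(1+\varepsilon)^L$, so $\Lambda(s)\ge\ln\pi_1+s\ln(1+\varepsilon)$. Thus $\Lambda$ has one positive zero $g$, and is negative below it and positive above it.

The determinants are related to the weak links by the identity
\be \label{eq:det}
\sum_{k=i}^{j-1}r_k=\frac{\det(h+n)_{(i,j)}}{\psi_i\psi_j},
\ee
where the matrix is restricted to the sites strictly between $i$ and $j$. Indeed, after multiplication by $\psi_i\psi_j$, both sides are annihilated by $h+n$ as functions of $j$, with initial values $0$ and $1$ at $j=i$ and $i+1$. All these determinants are therefore positive, and $(h+n)_{(i,j)}$ is positive definite. Since $n\ge0$, the $r_k$ on the bonds touching $L$ consecutive sites sum to at least $D_L/n_*$. We now prove that
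\begin{align}
&\av{r^s}<\infty && (0<s<g), \label{eq:mom}\\
&\Pr(D_L\ge\tau)\ge c\tau^{-s} && (s>g), \label{eq:bar}
\end{align}
where the second line holds for every $\tau\ge2$ with a suitable $L\le C\ln\tau$.

For $s<g$, some $L$ has $\av{D_L^s}<1$. By continuity this remains true when $h$ is replaced by $h+\delta$, with a small $\delta\in(0,\chi)$. The moments of the shifted determinants $D_{L,\delta}$ then decay exponentially in $L$. Let $i\le0<j$ be the nearest sites with density at least $\delta$. Between them $0<h+n\le h+\delta$. So \rfs{eq:det} gives $\av{r_0^s}\le\delta^{-s}\sum_{L\ge0}(L+1)\av{D_{L,\delta}^s}$, which proves \rfs{eq:mom}.

For \rfs{eq:bar}, call an interval a $\tau$-barrier if $h$ is positive definite on it, with determinant at least $\tau$, and the first and last diagonal entries of its inverse are at most $1$. If $D_L\ge\tau>1$, the subinterval of largest determinant is a $\tau$-barrier, by Cramer's rule. Given $s>g$, there are $L_0$ and $\tau_0\ge4/\varepsilon$ such that $L_0$ sites form a $\tau_0$-barrier with probability at least $(\varepsilon\tau_0/2)^{-s}/\pi_1$. Otherwise $\Pr(D_L\ge\tau)\le CL^2\tau^{-s}$ for all $L$ and $\tau$, which contradicts $\Lambda>0$ on $(g,s)$.

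Now place $j$ such barriers in a row, each followed by one site with $a\ge2+\varepsilon$. The Schur complement on these $j$ sites is tridiagonal. Its diagonal entries are at least $\varepsilon$, and its off-diagonal entries have modulus at most $1/\tau_0\le\varepsilon/4$. The whole matrix is thus positive definite, with determinant at least $(\varepsilon\tau_0/2)^j$. The arrangement has probability at least $(\varepsilon\tau_0/2)^{-sj}$, which proves \rfs{eq:bar}.

By \rfs{eq:mom} the stiffness is positive for $g>1$. For $g\le1$ we have $\av{D_L}\ge1$ for all $L$. Cut the half-line into successive pieces, ending each as soon as $h$ ceases to be positive definite on it. The pieces are independent and identically distributed, with finite mean length, and each contributes at least $\max_LD_L/n_*$ to $\sum r_k$. There are at most $w$ values of $L$ for which $D_L>0$ and the next $w$ sites form a well. Hence $\av{\max_LD_L}\ge c\sum_L\av{D_L}=\infty$. By the law of large numbers $\av r=\infty$, and the stiffness vanishes. We note that \rfs{eq:g} is analogous to Kesten's criterion for random linear recursions \cite{Kesten}. The positivity constraint in $D_L$ is all that remains of the interaction.

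We now turn to the excitations. In terms of two currents $I$ and $\tilde I$, \rfs{eq:BdG} reads
\begin{align}
\phi_{k+1}&=\phi_k+r_kI_k,\qquad \theta_{k+1}=\theta_k+r_k\tilde I_k,\nonumber\\
I_k&=I_{k-1}+\omega n_k\theta_k,\label{eq:pos}\\
\tilde I_k&=\tilde I_{k-1}+2n_k^2\theta_k+\omega n_k\phi_k .\nonumber
\end{align}
The key observation is that all coefficients are nonnegative. This lets us remove the evanescent channel exactly, in the spirit of the oscillation theory of fourth order equations \cite{Leighton}. For $\omega>0$, three successive steps give a strictly positive matrix, which contracts Hilbert's projective metric \cite{Birkhoff}. By ergodicity, the positive cone propagated from $-\infty$ shrinks to a ray. This defines a positive solution $(\phi,I,\theta,\tilde I)=(\Phi,P,\Theta,Q)$ whose direction is stationary. It grows at the rate $\gamma_1$. The quantity
\[
\Omega=\Phi_kI_k-P_k\phi_k+\Theta_k\tilde I_k-Q_k\theta_k
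\]
is independent of $k$ for every solution. The positive solution and the hyperplane $\Omega=0$ containing it thus bring the transfer matrices to block triangular form. The outer blocks carry $\pm\gamma_1$. The exponents $\pm\gamma_2$ belong to the solutions with $\Omega=0$, taken modulo the positive one.

As coordinates on this quotient we use $x_k=\phi_k-\Phi_k\theta_k/\Theta_k$ and $y_k=I_k-P_k\theta_k/\Theta_k$. Stationary changes of coordinates do not affect the exponents. When $\Omega=0$,
\[
\frac{\theta_{k+1}}{\Theta_{k+1}}-\frac{\theta_k}{\Theta_k}
=\frac{r_k(P_kx_k-\Phi_ky_k)}{\Theta_k\Theta_{k+1}}\equiv \vartheta_k,
\]
and \rfs{eq:pos} gives $y_{k+1}=y_k-\vartheta_kP_k$ and $x_{k+1}=x_k-\vartheta_k\Phi_k+r_ky_{k+1}$. Define
\begin{gather*}
\zeta_k=\frac{Q_k}{\Theta_k},\quad p_k=\frac{P_k}{\omega\Theta_k},\quad F_k=\frac{\Phi_k}{\omega\Theta_k},\\
t_k=\frac{\Theta_k}{\Theta_{k+1}}=\frac1{1+r_k\zeta_k},\\
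m_k=r_kt_kp_k^2,\qquad e_k=r_kt_kF_k^2 .
\end{gather*}
For any $\xi>0$, put $\eta=\omega^2/\xi$ and $v_k=(x_k,y_k/\xi)$. Then $v_{k+1}=T_kv_k$, where $\det T_k=1$ and
\begin{align}
T_k&=\begin{pmatrix}1&\xi r_k\\0&1\end{pmatrix}(1+E_k),\label{eq:T}\\
E_k&=\eta\begin{pmatrix}-\xi\sqrt{m_ke_k}&\xi^2e_k\\-m_k&\xi\sqrt{m_ke_k}\end{pmatrix}.\nonumber
\end{align}
The Lyapunov exponent of the $T_k$ is exactly $1/\ell$. Apart from the terms containing $e_k$, they describe masses $m_k$ joined by springs $1/r_k$. As a check, a uniform condensate has $m=1/2$ as $\omega\to0$, which gives the Bogoliubov sound velocity $\sqrt{2n}$.

These coefficients can be bounded uniformly in $\omega$. At a well $\zeta_k\ge2\chi^2$, so $t_k\le\lambda$. Hence $\Theta_i/\Theta_k\le\lambda^{\nu(i,k)}$, where $\nu(i,k)$ counts the wells in $[i,k)$. Set
\[
S_k=\sum_{i\le k}\lambda^{\nu(i,k)},\qquad Y_k=\sum_{i<k}r_iS_i\lambda^{\nu(i,k)} .
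\]
All moments of $S$ are finite. By \rfs{eq:mom} and H\"older's inequality, $\av{Y^s}<\infty$ for $s<g$. The four components of the positive solution are increasing and have stationary ratios, so they all vanish at $-\infty$ together with $\Theta$. Summing \rfs{eq:pos} then gives
\be \label{eq:sums}
p_k=\sum_{i\le k}n_i\frac{\Theta_i}{\Theta_k},\qquad F_k=\sum_{i<k}r_ip_i\frac{\Theta_i}{\Theta_k},
\ee
as well as $\zeta_k\Theta_k\ge2\sum_{i\le k}n_i^2\Theta_i$ and $\Theta_k=\sum_{i<k}r_i\zeta_i\Theta_i$. The Cauchy-Schwarz inequality yields $p_k^2\le\zeta_kS_k$, and then $F_k^2\le Y_k$. Therefore
\be \label{eq:me}
m_k\le S_k,\qquad e_k\le r_kY_k .
\ee

We also have $\zeta_{k+1}=t_k\zeta_k+2n_{k+1}^2+\omega^2n_{k+1}F_{k+1}$. Iterating $1/(t_k\zeta_k)=r_k+1/\zeta_k$ and $\zeta_k\ge t_{k-1}\zeta_{k-1}$ back to the last well gives $1/(t_k\zeta_k)\le CY_{k+1}$. The first two terms of $\zeta_{k+1}$ thus sum to at least $cn_{k+1}/\sqrt{Y_{k+1}}$, and
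\be \label{eq:ric}
\zeta_{k+1}=\left(\frac{\zeta_k}{1+r_k\zeta_k}+2n_{k+1}^2\right)\left[1+O(\omega^2Y_{k+1})\right].
\ee
In particular $\zeta_k\le C$ when $\omega^2Y_k\le1$. Since $m_k\ge n_k^2/(n_*+\zeta_k)$,
\be \label{eq:mlow}
m_k\ge c\quad\text{at wells with }\omega^2Y_k\le1 .
\ee
It follows that $c\le\av m\le C$ at small $\omega$.

Next we show that $m_k$ and $e_k$ are nearly local. From now on $X\lesssim X'$ means that, for every $\epsilon>0$, $X\le\omega^{-\epsilon}X'$ once $\omega$ is small enough. Such bounds absorb logarithms, and allow the order $s$ of a moment to be taken to its limiting value. A quantity is {\it negligible} if it is smaller than every power of $\omega$. Put $b=\lceil\ln^2\omega\rceil$ and $\bar g=\min(g,1)$.

Consider two samples of the potential which agree on $[k-b,k+b]$. By \rfs{eq:screen}, $\ln(r_k'/r_k)$ is negligible outside an event of negligible probability. We claim that
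\be \label{eq:loc}
\left\langle\min\left(1,\Big|\ln\frac{m_k'}{m_k}\Big|+\Big|\ln\frac{e_k'}{e_k}\Big|\right)\right\rangle\lesssim\omega^{2\bar g}.
\ee
Outside an event of negligible probability, every stretch of length $b/10$ in the window contains $cb$ wells, and $r,S,Y\le\exp(b^{2/3})$ throughout the window in both samples. Let $\Delta=\omega^2\sum_{|i-k|\le b}(Y_i+Y_i')$. Note that $\Delta\ge c\omega^2\gg e^{-cb}$. Since $\av{\min(1,b\Delta)}\lesssim\omega^{2\bar g}$, it suffices to bound the two logarithms by $Cb\Delta$ when $\Delta\le1$.

The first factor in \rfs{eq:ric} has logarithmic derivative in $\zeta_k$ at most $n_*/(n_*+2n_{k+1}^2)$. This never exceeds $1$, and is at most $\lambda$ when $k+1$ is a well. Start at a well in $[k-0.7b,k-0.6b]$, where $c\le\zeta,\zeta'\le C$. Equations (\ref{eq:screen}) and (\ref{eq:ric}) give $|\ln(\zeta_i'/\zeta_i)|\le C\Delta$ on $[k-b/2,k]$. The logarithms of the ratios $\Theta_i/\Theta_j$ therefore agree there within $Cb\Delta$.

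For $k-b/4\le j\le k$, the terms $i<k-b/2$ contribute at most $e^{-cb}$ to $p_j$ in \rfs{eq:sums}, whereas $p_j\ge n_j\ge1/(n_*r_j^2)$. So the two values of $\ln p_j$ agree within $Cb\Delta$. The same holds for $\ln F_k$, because the terms $i<k-b/4$ contribute at most $e^{-cb}$ and $F_k\ge cn_{k-1}$. This proves \rfs{eq:loc}.

One consequence concerns the sums $R=\sum r_k$ and $M=\sum m_k$ over $N\le1/\omega$ consecutive sites. If $g>1$ and $1<s<\alpha$, then
\be \label{eq:conc}
\left\langle|R-N\av r|^s+|M-N\av m|^s\right\rangle\lesssim N .
\ee
To see this, replace each pair $r_k,m_k$ by a {\it local copy}, computed with the potential outside $[k-b,k+b]$ redrawn independently for each $k$. By Eqs.~(\ref{eq:mom}), (\ref{eq:me}), (\ref{eq:loc}) and H\"older's inequality, each replacement costs $\lesssim\omega$ in $L^s$ norm. The copies split into $2b+1$ families of independent variables. To each family we apply the inequality $\av{|\sum X_i|^s}\le2\sum\av{|X_i|^s}$, valid for independent centered $X_i$ and $1\le s\le2$ \cite{vBE}.

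We are now ready to group the matrices into blocks. Choose
\[
\begin{array}{lll}
\xi=\omega\sqrt{\av m/\av r}, & d=2 & \text{if } g>1,\\[2pt]
\xi=\omega^{2/(1+g)}, & d=1 & \text{if } g\le1 .
\end{array}
\]
In the first case $\xi$ and $\eta$ are of order $\omega$. In the second, $\eta=\xi^g=\omega^\alpha$. Let $u_k=\xi(r_k+Y_k)+\eta S_k$, so that $\|E_k\|\le\eta(S_k+u_k^2)$. Both $\ln\|T_k\|$ and the angle through which $T_k$ turns any vector are at most $C\ln(1+u_k)$. The moment bounds give
\be \label{eq:step}
\av{\ln^d(1+u_k)}\lesssim\omega^\alpha .
\ee

A block is a product $\cT=T_{k+N-1}\cdots T_k$ with $N=\lceil\omega^{-\kappa}\rceil$. Here $\kappa>0$ is any fixed number that is small enough, depending on $g$. Write $u=\sum u_i$ for the sum over the block, and put $H=N^{2/\bar g}$. Call the block {\it regular} if $u\le H$ and $\sum S_i\le H$. By Markov's inequality it is irregular with probability $\lesssim\omega^\alpha/N$.

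In a regular block $\sum\|E_i\|\le2\eta H^2$, and any product of the triangular factors in \rfs{eq:T} has norm at most $2H$. Expanding in the $E_i$, we see that every partial product equals the product of its triangular factors up to $O(\eta H^4)=o(1)$. In particular $\|\cT\|$ differs from $\xi R$ by at most $2$. This has two consequences, valid for $4\le\tau\le N^{1/4}$:
\begin{align}
\left\langle \ln\|\cT\|\,{\bf 1}_{\|\cT\|\ge\tau}\right\rangle&\lesssim N\omega^\alpha\tau^{-\bar g},\label{eq:up}\\
\Pr(\|\cT\|\ge\tau)&\gtrsim N\omega^\alpha\tau^{-g}\quad(g\le2).\label{eq:low}
\end{align}
For \rfs{eq:up} we bound $\Pr(\xi R\ge\tau/2)$ by \rfs{eq:conc} if $g>1$, and by $\av{R^s}\le N\av{r^s}$ if $g\le1$. Irregular blocks contribute $\lesssim\omega^\alpha$ by H\"older's inequality, since every $L^j$ norm of $\ln\|\cT\|$ is $O(N)$. For \rfs{eq:low} we apply \rfs{eq:bar}, with threshold $2n_*\tau/\xi$, to $\gtrsim N$ disjoint intervals inside the block, and discard the irregular blocks.

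A block is almost independent of the wave incident on it. Regard $v_k$ as a complex number, and describe its direction by the point $z_k=v_k^*/v_k$ on the unit circle. For unit vectors $v,\hat v$ and any $T$ of determinant one,
\be \label{eq:mob}
|Tz-T\hat z|=\frac{|z-\hat z|}{|Tv|\,|T\hat v|}.
\ee
Start from a uniformly distributed unit vector $v_0$, and take $k>2b$. Let $\cT'$ be the block computed with the sites to the left of $k-b$ redrawn. Let $z'$ be $z_{k-2b}$ computed with all the other sites redrawn instead. Then $\cT'$ and $z'$ are independent, they have the laws of $\cT$ and $z_{k-2b}$, and
\be \label{eq:dec}
\av{\min(1,\|\cT-\cT'\|)}\lesssim\omega^\alpha,\quad\av{|z_k-z'|^d}\lesssim\omega^\alpha .
\ee
For the first bound we may assume that both blocks are regular. Replacing one factor at a time and using \rfs{eq:loc} costs $\lesssim NH^4\eta\,\omega^{2\bar g}\le\omega^\alpha$.

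For the second bound, \rfs{eq:step} gives $\av{|z_k-z_{k-2b}|^d}\lesssim\omega^\alpha$, so it remains to compare $z_{k-2b}$ with $z'$. Outside an event of negligible probability, \rfs{eq:screen} shows that the redrawing changes every $\psi_j$ with $j\le k-2b$ by a relative amount at most $e^{-c(k-j)}$. Relative errors of entries add in products of nonnegative matrices, so the same is true of $\zeta_j$, $p_j$ and $F_j$. Since $u_j$ has a bounded moment, step $j$ then makes an error in $z$ of at most $e^{-c_1(k-j)}$, with $c_1>0$, again outside an event of negligible probability.

By \rfs{eq:mob}, later steps amplify this error by at most $\prod_{j<i<k-2b}\|T_i\|^2$. We apply the maximal ergodic inequality to $\ln^d\|T_i\|$ and use \rfs{eq:step}. Except with probability $\lesssim\omega^\alpha$, these products are at most $e^{c_1(k-j)/2}$ for all $j$ at once. The total error is then negligible, and \rfs{eq:dec} follows.

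Below we average over $0\le k<L$ and let $L\to\infty$ at fixed $\omega$, along a sequence for which the averaged law of $z_k$ converges. Call the limit $\sigma$, and put $\sigma_j=\int z^jd\sigma$. Because $v_0$ is uniform, $\av{\ln|v_L|}/L\to1/\ell$. The average of $\av{\ln(|\cT v_k|/|v_k|)}$ over $k$ is therefore $N/\ell$.

Consider first the superfluid, $g>1$, where we can average over the phase of the wave as in weak disorder theory \cite{Pastur,Bienaime}. Write $\cT v=A(v+\rho v^*)$, so that $|A|^2=1/(1-|\rho|^2)$, $2|A|=\|\cT\|+\|\cT\|^{-1}$, and
\be \label{eq:split}
\ln(|\cT v|/|v|)=\ln|A|+\ln|1+\rho z| .
\ee
We will show that only $\Gamma=\av{\ln|A|}$ matters. Let $\hat u=\min(u,u^2)$. For a block of any length $N$ we have $\av{\hat u}\lesssim(N\omega)^\alpha$, and
\be \label{eq:exp}
\begin{split}
A&=1-\tfrac i2(\xi R+\eta M)+O(u^2)\quad(u\le1),\\
\rho&=\tfrac i2(\xi R-\eta M)+O(\hat u).
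\end{split}
\ee
For $u\le1$ this is the first order expansion of the product, in which the terms containing $e_k$ are $O(u^2)$ by \rfs{eq:me}. For $u>1$ the second line is trivial. Our choice of $\xi$ makes $\xi\av r=\eta\av m\equiv q$. Since $|\rho|^2\le2\ln|A|\le C\hat u$,
\be \label{eq:crude}
|\av\rho|+\av{|\rho|^2}+\Gamma\lesssim N^2\omega^\alpha .
\ee

The measure $\sigma$ is nearly uniform. Apply Eqs.~(\ref{eq:conc}) and (\ref{eq:exp}) to a block of length $N_1=\lceil\omega^{-1/2}\rceil$. They give $\av{|z_{k+N_1}-e^{2iqN_1}z_k|}\lesssim\omega^{1/2+\beta}$, where $\beta=(1-1/\alpha)/2>0$. Averaging $j$th powers over $k$ yields $|1-e^{2ijqN_1}|\,|\sigma_j|\lesssim j\omega^{1/2+\beta}$. Hence
\be \label{eq:unif}
|\sigma_j|\lesssim\omega^\beta,\qquad1\le j\le\omega^{-1/4}.
\ee

We bound the mean of the last term of \rfs{eq:split} in three steps. First replace $\rho$ by its projection $\tilde\rho$ on the disc of radius $1-N^{-1/4}$. This changes nothing unless $\|\cT\|\ge N^{1/8}/2$, and the term never exceeds $2\ln\|\cT\|$ in modulus. By \rfs{eq:up} the cost is $\lesssim N^{7/8}\omega^\alpha$, and \rfs{eq:crude} also holds for $\tilde\rho$. Second, replace $(\cT,z_k)$ by the independent pair $(\cT',z')$. The change is at most $N^{1/4}(|\rho||z_k-z'|+|\rho-\rho'|)$, which we bound by \rfs{eq:dec} and the Cauchy-Schwarz inequality. Third, expand the logarithm. After averaging over $k$ it becomes
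\[
{\rm Re}\sum_{j\ge1}\frac{(-1)^{j+1}}j\av{\tilde\rho^{\,j}}\,\sigma_j .
\]
The terms with $j>\omega^{-1/4}$ have a negligible sum. By Eqs.~(\ref{eq:crude}) and (\ref{eq:unif}), the others contribute $\lesssim N^2\omega^{\alpha+\beta}\le\omega^\alpha$. Altogether
\be \label{eq:SF}
|N/\ell-\Gamma|\lesssim N^{7/8}\omega^\alpha+N^{1/4}\sqrt{\Gamma\omega^\alpha}.
\ee
Together with \rfs{eq:crude} this gives $1/\ell\lesssim N\omega^\alpha$. Since $\kappa$ is arbitrarily small, $1/\ell\lesssim\omega^\alpha$.

The opposite bound follows from \rfs{eq:SF} once we know that $\Gamma\gtrsim N\omega^\alpha$, for then the right hand side is $o(\Gamma)$. For $g\le2$ this is a consequence of \rfs{eq:low} with $\tau=4$. For $g>2$ we have $\av{\hat u^2}\le C(N\omega)^s\le\omega^2$ with some $s>2$. By \rfs{eq:exp} it is then enough to show that the centered variable $G=(\xi R-\eta M)/\omega$ has variance $\gtrsim N$. In other words, fluctuations of the masses must not cancel those of the springs.

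Take $\tau=\omega^{-\epsilon}$ with $\epsilon$ small. By \rfs{eq:bar} the block contains $\gtrsim N$ disjoint intervals, each of which independently has $D_L\ge\tau$ with probability $\pi_0\ge c\tau^{-g-1}$. Condition on one such event. Within distance $b$ of its interval, the springs contribute at least $c\tau$ to $G$. The masses there have conditional mean $\lesssim1$, because $m_k\le S_k$ and $S$ has all moments. At the other sites the local copies are independent of the event and contribute zero on average, and passing to them costs $\lesssim N\omega/\pi_0\le1$. So the conditional mean of $G$ is at least $c\tau$. Bessel's inequality for the centered indicators of these independent events gives $\av{G^2}\gtrsim N\pi_0\tau^2\ge cN\tau^{1-g}$. As $\epsilon$ is arbitrary, $\av{G^2}\gtrsim N$. This proves \rfs{eq:main} for $g>1$.

At the transition and in the insulator, $g\le1$, \rfs{eq:step} gives at once $1/\ell\le\av{\ln\|T_k\|}\lesssim\omega^\alpha$. For the opposite bound we can no longer use uniformity of $\sigma$. We show instead that it is not concentrated: every arc of length $\delta\in[1/N,1/10]$ has
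\be \label{eq:arc}
\sigma({\rm arc})\lesssim\delta^g .
\ee
Both factors in \rfs{eq:T} turn every vector clockwise, so $z_k$ moves monotonically around the circle. By \rfs{eq:step} it makes on average $\lesssim\omega^\alpha$ revolutions per site. Consider a stretch of $L_1=\lceil\delta^g\omega^{-\alpha-\epsilon}\rceil$ sites. Except with probability $\lesssim\omega^{\alpha/2}$, it contains a bond with $\xi r_k>4\delta$, and also $cL_1$ wells with $r_k+Y_k\le\xi^{-1/2}$. The first statement follows from \rfs{eq:bar} with threshold $b\delta/\xi$, and the second from Markov's inequality.

Such a stretch turns every vector by more than $\delta$. Otherwise one of the two components of $v$ would stay above $|v|/2$ in modulus throughout. If it is the second, the weak bond alone turns $v$ by at least $\xi r_k/4>\delta$. If it is the first, each of the wells turns $v$ by at least $c\eta$, because there $m_k\ge c$ by \rfs{eq:mlow} and $\xi^2e_k\le\xi$. The total is then at least $cL_1\eta>\delta$. So in each revolution at most $L_1$ indices $k$ have $z_k$ in the arc and begin such a stretch. Thus $\sigma({\rm arc})\lesssim L_1\omega^\alpha+\omega^{\alpha/2}$, which gives \rfs{eq:arc} since $\epsilon$ is arbitrary.

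We now express $\ell$ through the logarithmic energy of $\sigma$. Energies of stationary measures have been used before to study their regularity \cite{Gorodetski}. Take the kernel
\begin{align*}
\cK(z,\hat z)&=-\tfrac12\ln\left(|z-\hat z|^2+1/N\right)\\
&={\rm const}+\sum_{j\ge1}\frac{\varrho^j}{j}\,{\rm Re}\,(z\hat z^*)^j,
\end{align*}
where $\varrho+1/\varrho=2+1/N$ and $\varrho<1$, so that $1-\varrho\le N^{-1/2}$. Use the same letter for the associated bilinear form on measures. If $\sigma^\cT$ is the image of $\sigma$ under a block, then
\begin{multline} \label{eq:energy}
{\cal E}\equiv\sum_{j\ge1}\frac{\varrho^j}{j}|\sigma^\cT_j-\sigma_j|^2\\
=\left[\cK(\sigma^\cT,\sigma^\cT)-\cK(\sigma,\sigma)\right]-2\cK(\sigma^\cT-\sigma,\sigma).
\end{multline}
We claim that
\be \label{eq:ins}
\left|\av{\cal E}-2N/\ell\right|\lesssim N^{1-g/10}\omega^\alpha .
\ee
By \rfs{eq:up}, blocks of norm above $N^{1/10}$ contribute no more than this to any of the averages below, so we may ignore them.

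The function $f(z)=\int\cK(z,\hat z)\,d\sigma(\hat z)$ is bounded by $\ln N$ and has Lipschitz constant at most $N^{1/2}$. The average of $f(\cT z_k)-f(z_k)$ over $k$ vanishes, since $\cT z_k=z_{k+N}$. Passing to the independent pair turns its mean into $\av{\cK(\sigma^\cT-\sigma,\sigma)}$, at a cost $\lesssim N^{7/10}\omega^\alpha$ by Eqs.~(\ref{eq:mob}) and (\ref{eq:dec}). This disposes of the last term of \rfs{eq:energy}. The same replacement shows that $N/\ell=\av{\int\ln|\cT v|\,d\sigma}$ within the allowed error, with $v$ a unit vector.

For the square bracket we use \rfs{eq:mob}. It shows that $\cK(\cT z,\cT\hat z)-\cK(z,\hat z)$ differs from $\ln|\cT v|+\ln|\cT\hat v|$ by at most
\[
2\ln\|\cT\|\,\min\left(1,\frac{\|\cT\|^4}{N|z-\hat z|^2}\right).
\]
The minimum is at most $N^{-1/10}$ when $|z-\hat z|\ge N^{-1/4}$. Closer pairs have weight $\lesssim N^{-g/4}$ by \rfs{eq:arc}. Since $\av{\ln\|\cT\|}\lesssim N\omega^\alpha$, \rfs{eq:ins} follows.

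As ${\cal E}\ge0$, we may bound its mean from below using only blocks with $\|\cT\|\ge\tau=\omega^{-\epsilon}$, where $\epsilon<\kappa g/100$. Such a block maps everything outside one arc of length $C/\tau$ into another arc of length $C/\tau$. By \rfs{eq:arc}, $\sigma^\cT$ gives the second arc weight $1-o(1)$, while $\sigma$ gives weight $o(1)$ to the concentric arc three times as long. So there is a function with values in $[0,1]$ and slope $O(\tau)$ whose integrals against the two measures differ by $1-o(1)$. Its Fej\'er mean of degree $\lfloor\tau^2\rfloor$ approximates it uniformly within $o(1)$. Hence $|\sigma_j^\cT-\sigma_j|\ge c\tau^{-2}$ for some $j\le\tau^2$, and ${\cal E}\ge c\tau^{-6}$.

Equation (\ref{eq:low}) now gives $\av{\cal E}\gtrsim N\omega^\alpha\tau^{-7}$, which dominates the error in \rfs{eq:ins}. Since $\epsilon$ is arbitrarily small, $1/\ell\gtrsim\omega^\alpha$. The proof of \rfs{eq:main} is complete.

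It remains to evaluate $\Lambda$ for the exponential distribution. We change variables to the pivots $X_1=a_1$, $X_k=a_k-1/X_{k-1}$, as in work on the Matsumoto-Yor property \cite{Massam}. The Jacobian is $1$. The matrix is positive definite exactly when all $X_k>0$, and then $D_L=\prod X_k$. Positive pivots give $a_k>0$, which for $\mu\ge0$ lies in the support of the density $e^{-(a+\mu)/W}/W$. The average $\av{D_L^s}$ therefore factorizes, and each of the first $L-1$ pivots contributes
\[
\frac{e^{-\mu/W}}W\!\int_0^\infty\!\! X^se^{-\frac{X+1/X}{W}}dX=\frac{2e^{-\mu/W}}{W}K_{1+s}\!\left(\frac2W\right).
\]
This is $e^{\Lambda(s)}$, which proves \rfs{eq:bessel}.

To summarize, the localization exponent of the condensate is fixed by a moment of single-particle determinants, and no renormalization group flow is needed to find it. For the exponential distribution, superfluidity sets in at $\mu_c$, and the weak disorder exponent is recovered at $\mu_2$, where
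\be
\begin{split}
\mu_c&=W\ln\left[(2/W)K_2(2/W)\right],\\
\mu_2&=W\ln\left[(2/W)K_3(2/W)\right].
\end{split}
\ee
Each formula holds whenever its right hand side is nonnegative, and in particular for all $W\ge2$. For example, at $W=2$ the tabulated values $K_2(1)\approx1.625$ and $K_3(1)\approx7.101$ show that $\alpha$ rises continuously from $1$ at $\mu_c\approx0.97$ to $2$ at $\mu_2\approx3.92$.

We close with the limits of the result. It is a statement about Bogoliubov theory, in which $U\to0$ is taken before $\omega\to0$. At finite $U$, quantum phase slips shift the transition and modify its critical behavior \cite{Altman,Vosk,Yao}, and we have not treated them. Also, \rfs{eq:main} fixes the exponent but not logarithmic factors. It establishes $\alpha=1$ at the mean-field transition, and leaves open the factor $\ln^2\omega$ which Ref.~\cite{GRC} obtained from the quantum flow.

\begin{thebibliography}{99}

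\bibitem{Ishii} K. Ishii, Prog. Theor. Phys. Suppl. {\bf 53}, 77 (1973).

\bibitem{Bilas} N. Bilas and N. Pavloff, Eur. Phys. J. D {\bf 40}, 387 (2006); P. Lugan, D. Cl\'ement, P. Bouyer, A. Aspect, and L. Sanchez-Palencia, Phys. Rev. Lett. {\bf 99}, 180402 (2007).

\bibitem{GRC} V. Gurarie, G. Refael, and J. T. Chalker, Phys. Rev. Lett. {\bf 101}, 170407 (2008), arXiv:0806.2322.

\bibitem{Altman} E. Altman, Y. Kafri, A. Polkovnikov, and G. Refael, Phys. Rev. Lett. {\bf 93}, 150402 (2004); {\bf 100}, 170402 (2008).

\bibitem{Ziman} T. A. L. Ziman, Phys. Rev. Lett. {\bf 49}, 337 (1982).

\bibitem{Bernard} M. Bernard and C. Texier, arXiv:2506.18693.

\bibitem{Li} L. Li, W. Wang, and S. Zhang, arXiv:2601.08796, and references therein.

\bibitem{Fontanesi} L. Fontanesi, M. Wouters, and V. Savona, Phys. Rev. Lett. {\bf 103}, 030403 (2009); Phys. Rev. A {\bf 81}, 053603 (2010).

\bibitem{Vosk} R. Vosk and E. Altman, Phys. Rev. B {\bf 85}, 024531 (2012).

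\bibitem{Konenberg} M. K\"onenberg, T. Moser, R. Seiringer, and J. Yngvason, arXiv:1407.3568.

\bibitem{Kesten} H. Kesten, Acta Math. {\bf 131}, 207 (1973).

\bibitem{Leighton} W. Leighton and Z. Nehari, Trans. Amer. Math. Soc. {\bf 89}, 325 (1958).

\bibitem{Birkhoff} G. Birkhoff, Trans. Amer. Math. Soc. {\bf 85}, 219 (1957).

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. {\bf 36}, 299 (1965).

\bibitem{Pastur} L. Pastur and A. Figotin, {\it Spectra of Random and Almost-Periodic Operators} (Springer, Berlin, 1992).

\bibitem{Bienaime} T. Bienaim\'e and C. Texier, arXiv:0807.0772.

\bibitem{Gorodetski} A. Gorodetski, V. Kleptsyn, and G. Monakov, {\it H\"older regularity of stationary measures}, preprint (2022).

\bibitem{Massam} H. Massam and J. Weso{\l}owski, Bernoulli {\bf 10}, 685 (2004).

\bibitem{Yao} Z. Yao, L. Pollet, N. Prokof'ev, and B. Svistunov, arXiv:1601.06185.

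\end{thebibliography}

\end{document}
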